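# Bridge number and twisting operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twisting a knot along an unknotted circle of linking number $\ell$ produces a family of knots $K_n$. When $K_0$ is trivial, we show that $K_n$ has bridge number at least $\ell$ for every $|n|\ge 2$, which is sharp, and bridge number greater than $\ell/3$ for $n=\pm1$. For arbitrary $K_0$, a similar bound holds for any two members of the family. The proof estimates the knot Floer torsion order, which bounds the bridge number by work of Juhász–Miller–Zemke. The main tool is the surgery formula of Manolescu–Ozsváth and Zemke.

## 1. Introduction

This paper concerns the bridge numbers of the knots in a twist family. Let $K\subset S^3$ be a knot and let $c$ be an unknot disjoint from $K$. Surgery on $c$ with slope $-1/n$ returns $S^3$, and adds $n$ full twists to the strands of $K$ that pass through a disk bounded by $c$. We write $K_n$ for the resulting knot, so $K_0=K$. Throughout,
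$$\ell=|\mathrm{lk}(K,c)|.$$
The strands may be oriented in either direction, and there may be many more than $\ell$ of them.

Schubert [Sch] proved that a knot winding $\ell$ times around a knotted solid torus has bridge number at least $\ell$ times that of the core. This fails for the unknotted solid torus $S^3\setminus\nu(c)$, since $K$ may be trivial for any $\ell$. It is natural to ask whether a fixed amount of twisting restores the inequality.

**Question.** Suppose that $K$ is trivial and $n\neq0$. Is there a lower bound for the bridge number $\operatorname{br}(K_n)$ which depends only on $\ell$ and tends to infinity with it? For which $n$ must $\operatorname{br}(K_n)\ge\ell$?

We do not know of a place where this is recorded as a conjecture, but twisted unknots have been studied for a long time. Mathieu [Mat] and Kouno–Motegi–Shibuya [KMS] determined when $K_n$ is again trivial. Goodman-Strauss [GS] and Hayashi–Motegi [HM] showed that $K_n$ can be composite only when $|n|=1$. Aceto–Golla [AG] and Allen–Livingston [AL] obtained correction term constraints which relate $\ell$ to concordance invariants of $K_{\pm1}$.

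The bounds on bridge number and braid index that we know of require either positivity or many twists. A positive braid containing a full twist realizes the braid index [FW]. If its closure is an L-space knot, it also realizes the bridge number, as Krishna–Morton [KM] proved using the torsion order. Feller–Hubbard [FH] showed that an $\ell$-braid with fractional Dehn twist coefficient greater than $\ell-1$ realizes the braid index. Bowman–Taylor–Zupan [BTZ] computed the bridge numbers of highly twisted torus knots.

We answer the question with no hypothesis on $c$.

**Theorem 1.1.** *Suppose that $K$ is the unknot. Then*
$$\operatorname{br}(K_n)\ge \ell\quad\text{for } |n|\ge2,\qquad\text{and}\qquad \operatorname{br}(K_{\pm1})>\ell/3.$$
*In particular, if an $\ell$-braid $\beta$ closes to the unknot and $|n|\ge2$, then the closure of $\beta\Delta^{2n}$ has bridge number and braid index equal to $\ell$.*

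The first inequality is sharp for all $\ell\ge1$ and $|n|\ge2$, and it can fail for $|n|=1$. See Section 6.

When $K$ is arbitrary, any one member of the family may be trivial. The right statement therefore compares two members. Write $\operatorname{th}(J)$ for the largest difference between two $\delta$-gradings in which $\widehat{HFK}(J)$ is nonzero. This vanishes for alternating and quasi-alternating knots [MO1].

**Theorem 1.2.** *Let $K$ be any knot. If $|m-n|\ge2$, then*
$$\operatorname{br}(K_m)+\operatorname{br}(K_n)\ge\ell+1\qquad\text{and}\qquad \operatorname{th}(K_m)+\operatorname{th}(K_n)\ge\ell-3.$$
*If $\ell\ge4$, then $K_n$ is quasi-alternating for at most two values of $n$, and two such values are consecutive. If $\ell\ge10$, there is at most one such value.*

Both theorems come from estimates for the knot Floer torsion order $\operatorname{Ord}$, which is defined in Section 2.2. The main estimate is the following.

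**Theorem 1.3.** *For any $K$ and $c$, and any integers $m,n$ with $|m-n|\ge2$,*
$$\operatorname{Ord}(K_m)+\operatorname{Ord}(K_n)\ge\ell-1.$$

For adjacent members of the family we obtain a weaker estimate. We do not claim that its constants are optimal.

**Theorem 1.4.** *For any $K$ and $c$, and any integers $m,n$ with $|m-n|=1$,*
$$4\operatorname{Ord}(K_m)+3\operatorname{Ord}(K_n)\ge\ell-2.$$

*Proof of Theorems 1.1 and 1.2.* The unknot has torsion order $0$, and every knot $J$ satisfies $\operatorname{Ord}(J)\le\operatorname{br}(J)-1$ and $\operatorname{Ord}(J)\le\operatorname{th}(J)+1$. See Section 2.2. Substituting these into Theorems 1.3 and 1.4 gives all of the displayed inequalities.

The bridge number is at most the braid index, which gives the statement about braids. If $K_m$ and $K_n$ are quasi-alternating, then both have torsion order at most $1$. Hence $\ell\le3$ if $|m-n|\ge2$, and $\ell\le9$ if $|m-n|=1$. ∎

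**Remark 1.5.** For satellites with a *nontrivial* companion, lower bounds on the torsion order in terms of the winding number were proved by Hom–Lidman–Park [HLP] for cables, and by Chen–Zemke–Zhou [CZZ2] for L-space patterns. The latter paper finds long torsion by comparing the two structure maps of the surgery formula along a zigzag. We use the same comparison, and for L-space links the case $j=1$ of our Lemma 3.2 is visible in their formulas. In our setting no model of the link complex is available, and the main work is to control its unknown torsion.

### 1.1. Organization

Section 2 reviews knot and link Floer homology and proves two algebraic lemmas. Section 3 recalls the surgery formula and computes its maps after localization. Theorem 1.3 is proved in Section 4 and Theorem 1.4 in Section 5. Section 6 contains examples.

## 2. Preliminaries on knot Floer homology

### 2.1. The knot and link complexes

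Let $\mathbb F=\mathbb Z/2$ and $R=\mathbb F[W,Z]$. The knot Floer complex $\mathcal{CFK}(J)$ of [OS1, Ras] is a finitely generated free complex over $R$. It has a bigrading $(\mathrm{gr}_w,\mathrm{gr}_z)$ in which $W$, $Z$ and $\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$.

Orient $L=K\cup c$ so that its linking number is $\ell$. The link Floer complex $\mathcal{CFL}(L)$ of [OS2] is finitely generated and free over $\mathbb F[W,Z,W_c,Z_c]$, where $W,Z$ belong to $K$ and $W_c,Z_c$ belong to $c$. The Alexander grading associated to $c$ takes values in $\mathbb Z+\ell/2$, and we call it the *$c$-grading*. The variable $W_c$ lowers it by one, $Z_c$ raises it by one, and $W$, $Z$ and $\partial$ preserve it.

We use three standard properties [OS2, MO2]. The last two express the fact that inverting a variable forgets the corresponding component.

**(F1)** Multiplication by $WZ$ is chain homotopic to multiplication by $W_cZ_c$.

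**(F2)** In each $c$-grading, both $Z_c^{-1}\mathcal{CFL}(L)$ and $W_c^{-1}\mathcal{CFL}(L)$ are homotopy equivalent over $R$ to $\mathcal{CFK}(K)$, up to a grading shift.

**(F3)** Since $c$ is unknotted,
$$H_*(Z^{-1}\mathcal{CFL}(L))\cong\mathbb F[W_c,Z_c,Z^{\pm1}],\qquad H_*(W^{-1}\mathcal{CFL}(L))\cong\mathbb F[W_c,Z_c,W^{\pm1}].$$
In both modules $WZ$ acts as $W_cZ_c$. The generator has $c$-grading $\ell/2$ in the first and $-\ell/2$ in the second.

### 2.2. The torsion order

For a complex $C$ over $R$, write $\overline C=C/WC$. We also use a bar for the reduction of an element or a map modulo $W$. A cycle of $\overline C$ is *torsion* if some power of $Z$ times it is a boundary.

**Definition 2.1.** The *torsion order* $\operatorname{Ord}(C)$ is the least $r\ge0$ such that $Z^r$ annihilates the torsion submodule of $H_*(\overline C)$. For a knot $J$, set $\operatorname{Ord}(J)=\operatorname{Ord}(\mathcal{CFK}(J))$.

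Juhász, Miller and Zemke [JMZ] proved that $\operatorname{Ord}(J)\le\operatorname{br}(J)-1$. They also showed that $\operatorname{Ord}$ is invariant under mirroring, and that $\operatorname{Ord}(T_{p,q})=\min\{p,q\}-1$ for coprime $p,q>0$.

A summand $\mathbb F[Z]/Z^k$ of $H_*(\overline{\mathcal{CFK}(J)})$ comes from a pair of generators with $\partial y=Z^kx$. Their gradings $\delta=(\mathrm{gr}_w+\mathrm{gr}_z)/2$ differ by $k-1$. Hence $\operatorname{Ord}(J)\le\operatorname{th}(J)+1$.

### 2.3. Complexes of rank one

Let $S=\mathbb F[W,Z^{\pm1}]$. We say that a finitely generated free bigraded complex $C$ over $R$ has *rank one* if $H_*(Z^{-1}C)\cong S$. Knot Floer complexes have this property.

A *trivialization* of $C$ is a homogeneous $S$-linear chain map $\phi\colon Z^{-1}C\to S$ which induces an isomorphism on homology. Here $S$ has zero differential, so $\phi\circ\partial=0$.

**Lemma 2.2.** *Let $C$ have rank one.*

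1. *A trivialization exists, and every trivialization is a chain homotopy equivalence.*
2. *If an $S$-linear chain map $f\colon Z^{-1}C\to S$ vanishes on homology, then $f=H\circ\partial$ for some $S$-linear map $H\colon Z^{-1}C\to S$.*
3. *Let $\phi$ be a trivialization. A cycle $x\in\overline C$ is torsion if and only if $\overline\phi(x)=0$. The values of $\overline\phi$ on the cycles of $\overline C$ form the submodule $Z^k\mathbb F[Z]$ of $\mathbb F[Z^{\pm1}]$, for some $k\in\mathbb Z$.*

*Proof.* Every nonzero homogeneous ideal of $S$ is generated by a power of $W$. Therefore graded submodules of finitely generated graded free $S$-modules are free. In particular the boundaries of $Z^{-1}C$ are free, so the cycles are a direct summand. Since the homology is free, the boundaries are a direct summand of the cycles. Thus $Z^{-1}C$ is the sum of $S$ and a contractible complex, which proves (1).

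In (2), the map $f$ vanishes on cycles. It is therefore $\partial$ followed by a map defined on the boundaries. The latter map extends to $Z^{-1}C$ because the boundaries are a summand.

By (1), $\overline\phi$ induces an isomorphism $Z^{-1}H_*(\overline C)\to\mathbb F[Z^{\pm1}]$. So the kernel of $\overline\phi$ on $H_*(\overline C)$ is the torsion submodule. Its image is a nonzero finitely generated homogeneous $\mathbb F[Z]$-submodule. This proves (3). ∎

The next lemma is the usual Bockstein argument. It trades powers of $W$ for powers of $Z$, at a rate given by the torsion order.

**Lemma 2.3.** *Let $C$ have rank one, let $\phi$ be a trivialization, and let $\lambda\ge\operatorname{Ord}(C)$. Suppose that $a,x\in C$ satisfy $\partial a=W^dx$, where $d\ge1$.*

1. *The element $\overline x$ is a torsion cycle. Moreover, there is an $a'\in C$ with $\overline{a'}=Z^\lambda\overline a$ and $\partial a'\in W^{d+1}C$.*
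2. *If $\phi(a)\in WS$, then there is a $y\in C$ with*
$$\partial y=Z^\lambda W^{d-1}x\qquad\text{and}\qquad \phi(y)=Z^\lambda\phi(a)/W.$$

*Proof.* Multiplication by $W$ is injective on $C$ and on $S$. Hence $\partial x=0$ and $\phi(x)=0$, so $\overline x$ is a torsion cycle. Choose $e\in C$ with $\partial e\equiv Z^\lambda x$ modulo $W$. Then $a'=Z^\lambda a+W^de$ satisfies (1).

In (2), $\overline a$ is a torsion cycle, so $Z^\lambda a=\partial b+Wy$ for some $b,y\in C$. Applying $\partial$ and $\phi$ to this equation and dividing by $W$ gives the two formulas. ∎

## 3. Background on the surgery formula

### 3.1. The mapping cone

For $s\in\mathbb Z+\ell/2$, let $A_s$ be the summand of $\mathcal{CFL}(L)$ in $c$-grading $s$. Let $B=\mathcal{CFK}(K)$. The surgery formula involves homogeneous $R$-linear chain maps
$$v_s,h_s\colon A_s\to B.$$
The map $v_s$ is the inclusion into $Z_c^{-1}\mathcal{CFL}(L)$, followed by a homotopy equivalence as in (F2). The map $h_s$ has the same description with $W_c$ in place of $Z_c$. We will not need to know which homotopy equivalences are used.

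The complex $A_s$ is free over $R$ and finitely generated over $R[W_cZ_c]$. By (F1), the homology of $A_s/(W,Z)$ is finite dimensional. Hence $A_s$ is homotopy equivalent to a finitely generated free bigraded complex over $R$, and we replace it by such a model.

Fix $n\ne0$, and let $\epsilon=\pm1$ be the sign of $-n$. For $i\in\mathbb Z$, set
$$s(i)=\frac\ell2+\left\lfloor \frac{i}{|n|}\right\rfloor .$$
Let $A^i$ be a copy of $A_{s(i)}$, and let $B^i$ be a copy of $B$.

**Theorem 3.1** ([MO2, Zem1, Zem2]). *After completion, $\mathcal{CFK}(K_n)$ is homotopy equivalent over $R$ to the mapping cone of the map $\prod_iA^i\to\prod_iB^i$ with components*
$$v_{s(i)}\colon A^i\to B^i\qquad\text{and}\qquad h_{s(i)}\colon A^i\to B^{i+\epsilon}.$$

This is the rational surgery formula of [OS3] for $c$, with the two basepoints of $K$ retained. In Zemke's formulation, one tensors the module of the $(-1/n)$-framed solid torus with the surgery bimodule of $L$, and restricts the output on $K$ to the idempotent $0$. That module has $|n|$ generators in each idempotent. Each generator in idempotent $0$ has two outgoing arrows, which act on the bimodule by $v$ and $h$. See also [CZZ1], where the construction is applied to an arbitrary pattern and a framed companion. Our case is the $n$-framed unknot.

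The map $v_s$ is a homotopy equivalence for $s\gg0$, and $h_s$ is one for $s\ll0$. As usual, we may therefore truncate the cone to a finite interval of indices. We take an interval containing all $i$ with $|i|\le10$, and write $X$ for the truncated, uncompleted cone. After shifting the gradings of its summands, $X$ is a finitely generated bigraded complex. Completion does not change the torsion of its homology modulo $W$, so
$$\operatorname{Ord}(X)=\operatorname{Ord}(K_n).$$

From now on we omit the subscripts on $v$ and $h$. If $\xi\in X$ has components $e_i\in A^i$ and $f_i\in B^i$, then the components of $\partial\xi$ are
$$\partial e_i\in A^i\qquad\text{and}\qquad v(e_i)+h(e_{i-\epsilon})+\partial f_i\in B^i.\tag{3.1}$$

### 3.2. The maps $v$ and $h$ after localization

Fix a trivialization $\phi$ of $B$. After multiplying it by a power of $Z$, we may assume that the values of $\overline\phi$ on cycles form exactly $\mathbb F[Z]$.

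**Lemma 3.2.** *Let $j\ge1$ and $A=A_{\ell/2-j}$. Then $A$ has rank one, and $\psi=\phi\circ h$ is a trivialization of $A$. There is an $S$-linear map $H\colon Z^{-1}A\to S$ such that*
$$\phi\circ v=W^jZ^{j-\ell}\,\psi+H\circ\partial.\tag{3.2}$$

*Proof.* First invert $Z$. By (F3), $H_*(Z^{-1}A)$ is the free $S$-module generated by $W_c^j$. This element remains a generator in its $c$-grading after $W_c$ is inverted. So $h$ induces an isomorphism on homology, and $\psi$ is a trivialization.

If we invert $Z_c$ instead, the generator in this $c$-grading is $Z_c^{-j}$, and $W_c^j=(WZ)^jZ_c^{-j}$. So $v_*$ is $W^j$ times an isomorphism. The units of $S$ are the powers of $Z$, and hence
$$v_*=W^jZ^\alpha h_*\quad\text{for some }\alpha\in\mathbb Z.$$

To determine $\alpha$, invert $W$ rather than $Z$. The generator in (F3) now has $c$-grading $-\ell/2$.

- If $j\le\ell$, then $H_*(W^{-1}A)$ is generated by $Z_c^{\ell-j}$. The map $v_*$ is an isomorphism, and $h_*$ is $Z^{\ell-j}$ times an isomorphism.
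- If $j>\ell$, then $H_*(W^{-1}A)$ is generated by $W_c^{j-\ell}$. The map $h_*$ is an isomorphism, and $v_*$ is $Z^{j-\ell}$ times an isomorphism.

The units of $W^{-1}R$ are the powers of $W$. In either case, after inverting both variables, $v_*$ is $Z^{j-\ell}h_*$ times a power of $W$. Thus $\alpha=j-\ell$. Equation (3.2) now follows from Lemma 2.2(2). ∎

### 3.3. Torsion cycles in the cone

Lemma 3.2 applies to $A^i$ whenever $i<0$. For such $i$, the map $\overline h$ is a homotopy equivalence after inverting $Z$. On the other hand, (3.2) shows that $\overline v$ sends every cycle to a torsion cycle.

**Lemma 3.3.** *Let $i\in\{-1,-2\}$, and suppose that $i-\epsilon<0$. Then every cycle of $\overline X$ which lies in $\overline{A^i}\oplus\overline{B^i}\oplus\overline{B^{i+\epsilon}}$ is torsion.*

*Proof.* We work in $Z^{-1}\overline X$, and must show that the cycle is a boundary.

First let $t$ be $i$ or $i-\epsilon$, and let $b$ be a cycle in $Z^{-1}\overline{B^{t+\epsilon}}$. Since $t<0$, there is a cycle $a\in Z^{-1}\overline{A^t}$ with $\overline h(a)=b+\partial f$ for some $f$. Also $\overline v(a)=\partial f'$ for some $f'$. Then $b$ is the boundary of $a+f+f'$ in the cone.

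Now let $(x,y,y')$ be a cycle as in the statement. Then $x$ is a cycle and $\overline h(x)=\partial y'$. Hence $x=\partial e$ for some $e\in Z^{-1}\overline{A^i}$. Adding the boundary of $e$ in the cone leaves a cycle in $Z^{-1}\overline{B^i}$ plus a cycle in $Z^{-1}\overline{B^{i+\epsilon}}$. Both are boundaries by the previous paragraph. ∎

## 4. Proof of the main bound

We now prove that $\operatorname{Ord}(K_m)+\operatorname{Ord}(K_n)\ge\ell-1$ when $|m-n|\ge2$. The hypothesis is used only to find two adjacent copies of $A_{\ell/2-1}$ in the cone. From a generator of the free part of one copy we build a torsion cycle. A chain bounding a multiple of this cycle then has a component in the other copy. If the torsion orders were too small, that component would properly divide the generator.

*Proof of Theorem 1.3.* Twisting does not change the linking number, and $(K_m)_{n-m}=K_n$. So we may assume that $m=0$ and $|n|\ge2$. Set
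$$p=\operatorname{Ord}(K)=\operatorname{Ord}(B),\qquad r=\operatorname{Ord}(K_n)=\operatorname{Ord}(X).$$

Since $|n|\ge2$, both $A^{-1}$ and $A^{-2}$ are copies of $A=A_{\ell/2-1}$. Choose $i$ so that $\{i,i-\epsilon\}=\{-1,-2\}$. The relevant part of the cone is
$$A^{i-\epsilon}\xrightarrow{\ h\ }B^i\xleftarrow{\ v\ }A^i\xrightarrow{\ h\ }B^{i+\epsilon}.$$

Let $\psi$ and $H$ be as in Lemma 3.2, with $j=1$. By Lemma 2.2(3), the values of $\overline\psi$ on the cycles of $\overline A$ form $Z^k\mathbb F[Z]$ for some $k$. Choose $a,x\in A$ with
$$\partial a=Wx\qquad\text{and}\qquad\overline\psi(\overline a)=Z^k.$$
Note that $\partial x=0$.

**Step 1: a torsion cycle.** We have $\partial v(a)=Wv(x)$, and (3.2) gives
$$\phi(v(a))=W\big(Z^{1-\ell}\psi(a)+H(x)\big).$$
Apply Lemma 2.3(2) to $v(a)\in B$, with $\lambda=p$. We obtain $y\in B$ such that
$$\partial y=Z^pv(x)\qquad\text{and}\qquad\phi(y)=Z^{p+1-\ell}\psi(a)+Z^pH(x).\tag{4.1}$$

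Similarly $\partial h(a)=Wh(x)$, so $\overline h(\overline x)$ is a torsion cycle by Lemma 2.3(1). Choose $y'\in\overline B$ with $\partial y'=Z^p\,\overline h(\overline x)$. By (3.1),
$$\zeta=(Z^p\overline x,\ \overline y,\ y')\in\overline{A^i}\oplus\overline{B^i}\oplus\overline{B^{i+\epsilon}}$$
is a cycle of $\overline X$. It is torsion by Lemma 3.3.

**Step 2: a bounding chain.** By the definition of $r$, there is a $\xi\in\overline X$ with $\partial\xi=Z^r\zeta$. Let $e$, $e'$ and $f$ be the components of $\xi$ in $\overline{A^i}$, $\overline{A^{i-\epsilon}}$ and $\overline{B^i}$. Equation (3.1) gives
$$\partial e=Z^{p+r}\overline x,\qquad\partial e'=0,\qquad\overline v(e)+\overline h(e')+\partial f=Z^r\overline y.$$

Apply $\overline\phi$ to the last equation. By (3.2), $\overline\phi(\overline v(e))=\overline H(\partial e)$, so the left side becomes
$$Z^{p+r}\overline H(\overline x)+\overline\psi(e').$$
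By (4.1), the right side becomes
$$Z^{k+p+r+1-\ell}+Z^{p+r}\overline H(\overline x).$$
The terms involving $H$ cancel, and therefore
$$\overline\psi(e')=Z^{k+p+r+1-\ell}.$$

Since $e'$ is a cycle in a copy of $\overline A$, this value lies in $Z^k\mathbb F[Z]$. We conclude that $p+r\ge\ell-1$. ∎

## 5. Proof of the bound for a single twist

For a single twist, each $A_s$ occurs only once in the cone. We use $A_{\ell/2-2}$ instead, because Lemma 3.2 applies to both of its neighbors.

*Proof of Theorem 1.4.* As before, assume that $m=0$, so $n=\pm1$. Set $p=\operatorname{Ord}(B)$ and $r=\operatorname{Ord}(X)$. Take $i=-2$. Then $A^i$ is a copy of $A=A_{\ell/2-2}$, and $i\pm\epsilon<0$. Let $\psi$ and $H$ be as in Lemma 3.2, with $j=2$.

**Step 1: $\operatorname{Ord}(A)\le p+r$.** Let $x\in\overline A$ be a torsion cycle. Its images under $\overline v$ and $\overline h$ are torsion cycles of $\overline B$. Choose $y,y'\in\overline B$ with $\partial y=Z^p\,\overline v(x)$ and $\partial y'=Z^p\,\overline h(x)$.

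Then $(Z^px,y,y')$ is a cycle of $\overline X$, and it is torsion by Lemma 3.3. So $Z^r$ times this cycle is a boundary. Taking the component in $\overline{A^i}$ shows that $Z^{p+r}x$ is a boundary in $\overline A$.

**Step 2: some cycle $e\in\overline A$ has $\overline\psi(e)=Z^r$.** Choose a cycle $b\in\overline{B^{i+\epsilon}}$ with $\overline\phi(b)=1$. By Lemma 3.3, $Z^rb$ is a boundary in $\overline X$. By (3.1), there are cycles $e\in\overline{A^i}$ and $e'\in\overline{A^{i+\epsilon}}$, and an element $f\in\overline B$, such that
$$Z^rb=\overline h(e)+\overline v(e')+\partial f.$$
Since $i+\epsilon<0$, we have $\overline\phi(\overline v(e'))=0$. Applying $\overline\phi$ gives $\overline\psi(e)=Z^r$.

**Step 3: lifting and dividing.** Lift $e$ to $A$, and apply Lemma 2.3(1) twice with $\lambda=p+r$. We obtain $a\in A$ with
$$\partial a\in W^3A\qquad\text{and}\qquad\overline\psi(\overline a)=Z^{2p+3r}.$$
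By (3.2), the element $y_0=v(a)$ satisfies
$$\partial y_0\in W^3B\qquad\text{and}\qquad\phi(y_0)\equiv W^2Z^{2p+3r+2-\ell}\pmod{W^3}.$$

Now apply Lemma 2.3(2) twice in $B$, with $\lambda=p$. We obtain $y_2\in B$ with
$$\partial y_2\in WB\qquad\text{and}\qquad\overline\phi(\overline{y_2})=Z^{4p+3r+2-\ell}.$$
The element $\overline{y_2}$ is a cycle, so this value lies in $\mathbb F[Z]$ by our normalization of $\phi$. Hence $4p+3r\ge\ell-2$. ∎

## 6. Examples

**Example 6.1.** Let $K$ be the closure of the $\ell$-braid $\sigma_1\cdots\sigma_{\ell-1}$, with axis $c$. Then $K$ is trivial and $K_n=T_{\ell,n\ell+1}$.

For $|n|\ge2$, this knot has bridge number $\ell$ and torsion order $\ell-1$. So equality holds in Theorem 1.3, and in the first inequalities of Theorems 1.1 and 1.2. For $\ell\ge2$, the knot $K_{-1}=T_{\ell,1-\ell}$ has bridge number $\ell-1$ and torsion order $\ell-2$. So none of these three inequalities extends to a single twist.

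**Example 6.2.** Let $K$ be the closure of the $3$-braid $\sigma_2^{-1}\sigma_1$, with axis $c$. Since $\Delta^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$, the braid $\Delta^2\sigma_2^{-1}\sigma_1$ is conjugate to $\sigma_1^5\sigma_2$. Hence $K_1=T_{2,5}$, and by symmetry $K_{-1}=T_{2,-5}$.

Here equality holds in Theorem 1.3 with both knots nontrivial. The three knots $K_{-1}$, $K_0$ and $K_1$ are alternating, so the hypothesis $\ell\ge4$ in Theorem 1.2 cannot be weakened.

**Remark 6.3.** In Theorem 1.3, the linking number cannot be replaced by the wrapping number, that is, the least number of points in which $K$ meets a disk bounded by $c$. Let $K$ be a Whitehead double of a closed braid with many strands and axis $c$. Then the wrapping number is large. However, every $K_n$ has unknotting number at most one, and so $\operatorname{Ord}(K_n)\le1$ by [AE]. We do not know whether Theorem 1.1 holds with the wrapping number in place of $\ell$.
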